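\documentclass[preprint,aps,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\bq}{\mathbf q}
\newcommand{\bu}{\mathbf u}
\newcommand{\bd}{\mathbf d}
\begin{document}

\title{Flavor Protection by Finite Gauge Symmetries\\
in Theories with TeV Scale Quantum Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
If the fundamental Planck mass $M$ is a few TeV, flavor-changing operators have to be controlled by a gauged family symmetry. We ask which groups, finite or continuous, with the families in doublets plus singlets, reduce $K$ and $D$ mixing to the level of minimal flavor violation. This level corresponds to $M\simeq5$ TeV, and no symmetry can lower it. We show, to all orders in the flavons and for every orientation of the vacuum, that it is reached by a finite group. The group acts icosahedrally on the left-handed quarks, octahedrally on the right-handed up quarks and tetrahedrally on the right-handed down quarks. It has no gauge bosons or familons, and its linear anomalies cancel. When a doublet flavon carries $V_{cb}$, none of the three polyhedra can be replaced by a smaller one. Two obstructions hold for every vacuum. A tetrahedral symmetry of the left-handed quarks leaves an amplitude of order $|V_{cb}|^2$, for which we derive an explicit lower bound. A symmetry that distinguishes $d_R$ from $s_R$ by Abelian charges leaves a left-right amplitude of order $(m_d/m_s)(V_{ts}^*V_{td})^2$, which requires $M\gtrsim20$ TeV unless a coefficient is tuned.
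\end{abstract}
\maketitle

\section{Introduction}

The weakness of gravity may be due to $N$ large extra dimensions, with the standard model confined to a brane and a fundamental scale $M$ close to a TeV \cite{add}. Quantum gravity is expected to generate every operator that gauge symmetries allow. Among these operators are four-quark interactions scaled by $M^{-2}$, which exceed the limits from neutral meson mixing by many orders of magnitude.

Berezhiani and Dvali \cite{bd} showed that Abelian family symmetries do not cure this problem, and proposed to gauge a non-Abelian group such as $U(2)_F$ in the bulk. The horizontal gauge bosons then mediate meson mixing themselves. For generic bulk breaking their exchange is unsuppressed at $N=2$. At $N>3$ it is suppressed by the square of a Yukawa coupling, which gives $M\gtrsim10$ TeV. Further suppression needs a special Higgs sector or a special arrangement of branes.

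A finite gauge group has no gauge bosons. Kakushadze \cite{kak} proposed a product of two tetrahedral groups with an Abelian factor, and estimated $M\sim10$--$100$ TeV for any $N\ge2$. Arkani-Hamed, Hall, Smith and Weiner \cite{ahsw} broke the symmetry on distant branes, following \cite{ad}. They obtained $5$--$10$ TeV from the selection rules of $U(3)^5$, now called minimal flavor violation (MFV) \cite{mfv}, and invoked discrete subgroups to remove the familons. However, Zwicky and Fischbacher \cite{zf} found that every finite subgroup of $SU(3)$ has extra invariants at the order where the MFV mixing operator appears.

Among continuous groups, $U(2)^3$ is known to protect as well as MFV \cite{u2}. Recently Greljo, Palavri\'c and Stefanek \cite{gps} identified $SU(2)_q\times U(1)_X$ as the smallest connected group compatible with a scale of about $10$ TeV (see also \cite{chains}). They remark that the binary tetrahedral group is the smallest finite substitute for $SU(2)_q$ as far as the flavon-independent operators are concerned.\footnote{The binary tetrahedral and icosahedral groups have also been used to reproduce the $U(2)$ mass textures \cite{textures}.}

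In this paper we include the flavons to all orders and allow any closed group with the families in doublets plus singlets. The flavons change the answer: the tetrahedral group does not protect the left-handed quarks as well as $SU(2)_q$, and the right-handed down quarks need a non-Abelian symmetry of their own. We find the smallest polyhedral symmetry that each kind of quark requires. We then prove that a finite group made of these three gives the strongest suppression that a symmetry can give.

\section{The Unavoidable Operator and Family Symmetries}

We write the quarks as
\begin{equation}
Q_L=(\bq,q_3),\qquad U_R=(\bu,u_3),\qquad D_R=(\bd,d_3),
\end{equation}
where $\bq,\bu,\bd$ are doublets of the first two families. The family symmetry $G$ is a closed subgroup of $U(2)^3\times U(1)^3$ that allows the top Yukawa coupling. It is broken by flavons, whose values we measure in units of $M$. We make three assumptions.
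\begin{itemize}
\item[(i)] Every $G$-invariant operator is present with a coefficient of order one, and the expansion in flavons converges. Kinetic terms have been made canonical by a covariant field redefinition.
\item[(ii)] The light mass eigenstates lie in the doublets. Their singlet admixtures are of order $|V_{cb}|$ at most for left-handed quarks and $10^{-3}$ at most for right-handed quarks.
\item[(iii)] Mixing with the third family is carried by a doublet flavon $V$ of length $\epsilon\simeq|V_{cb}|$. It points along $(V_{ub},V_{cb})$ in the basis $(u_L,c_L)$.
\end{itemize}
The models of \cite{u2,gps} are of this kind. We will indicate what survives without (iii).

For numerical values we use
\begin{equation}
|V_{us}|=0.225,\quad \epsilon=|V_{cb}|=0.042,\quad |V_{ub}|=0.0037,\quad
|V_{ts}|=0.041,\quad |V_{td}|=0.0086,
\end{equation}
and the Yukawa couplings at 1 TeV \cite{am},
\begin{equation}
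\begin{gathered}
y_u=6.3\cdot10^{-6},\qquad y_c=3.1\cdot10^{-3},\\
y_d=1.4\cdot10^{-5},\qquad y_s=2.7\cdot10^{-4},\qquad y_b=1.4\cdot10^{-2}.
\end{gathered}
\end{equation}
Powers of $y_t\simeq1$ are absorbed in the coefficients.

Let $C_{LL}/M^2$, $C_{RR}/M^2$ and $C_{LR}/M^2$ multiply $(\bar s_L\gamma^\mu d_L)^2$, $(\bar s_R\gamma^\mu d_R)^2$ and $(\bar s_Ld_R)(\bar s_Rd_L)$, or their charm analogues. Experiment requires $M>\Lambda\,|{\rm Im}\,C|^{1/2}$, with \cite{inp,etm}
\begin{equation}
\begin{aligned}
\Lambda^K_{LL,RR}&=1.6\cdot10^4\ {\rm TeV}, &\qquad \Lambda^K_{LR}&=3.2\cdot10^5\ {\rm TeV},\\
\Lambda^D_{LL,RR}&=6.3\cdot10^3\ {\rm TeV}, & \Lambda^D_{LR}&=3.5\cdot10^4\ {\rm TeV}.
\end{aligned}
\label{scales}
\end{equation}
When we quote a bound on $M$ we take $|{\rm Im}\,C|=|C|/\sqrt2$.

One operator is present whatever the symmetry. The matrix $\Pi=Y_uY_u^\dagger$ is covariant under any $G$, and up to terms of order $y_c^2$ it projects on $t_L$. Hence $(\bar Q_L\gamma^\mu\Pi Q_L)^2$ is always allowed. It gives the MFV amplitude \cite{ahsw,mfv}
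\begin{equation}
C_{LL}=\xi^2,\qquad \xi=V_{ts}^*V_{td},\qquad |\xi|^2=1.2\cdot10^{-7},
\end{equation}
and the bound $M\gtrsim5$ TeV. We say that a theory \emph{reaches the floor} if all its $K$ and $D$ amplitudes obey
\begin{equation}
|C_{LL}|,\ |C_{RR}|\lesssim|\xi|^2,\qquad |C_{LR}|\lesssim|\xi|^2/400=3\cdot10^{-10}.
\label{floor}
\end{equation}
The factor 400 is $(\Lambda^K_{LR}/\Lambda^K_{LL})^2$.

For each doublet $f$, the group $G$ rotates the three currents $J^A=\bar f\gamma^\mu\sigma^Af$ by a closed subgroup $\Gamma_f\subset SO(3)$. Such a subgroup either preserves a line, in which case we call it \emph{axial}, or it is one of $T$, $O$, $I$, $SO(3)$. Here $T,O,I$ are the rotation groups of the tetrahedron, octahedron and icosahedron, and $2T,2O,2I$ denote their double covers in $SU(2)$. Rotating the flavon values by an element of $U(2)^3$ turns the mass eigenstates relative to the axes of $\Gamma_f$. We call this choice the \emph{orientation} of the vacuum. Our results are the following.

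{\bf 1. Sufficiency.} The group
\begin{equation}
G_*=(2I\times Z_3)_q\times(2O\times Z_3)_u\times(2T\times Z_3)_d,
\label{gstar}
\end{equation}
with the charges and flavons of Sec.~\ref{sec:model}, reaches the floor for every orientation. Its $B_{d,s}$ mixing amplitudes also have the MFV size.

{\bf 2. Necessity.} If $G$ reaches the floor for every orientation, then
\begin{equation}
\Gamma_q\in\{I,SO(3)\},\qquad \Gamma_u\in\{O,I,SO(3)\},\qquad \Gamma_d\in\{T,O,I,SO(3)\}.
\end{equation}

{\bf 3. Obstructions that no vacuum removes.} If $\Gamma_q$ is axial or tetrahedral, no orientation reaches the floor. If the doublet $\bd$ is reducible, none does unless a coefficient is tuned.

We first examine the groups that fail, and then turn to $G_*$.

\section{$LL$ and $RR$ Operators: the Three Polyhedra}

Let $\hat s,\hat d$ be the doublet components of the mass eigenstates. The current $J^A$ contains $e^A\,\bar s\gamma^\mu d$, with $e=\hat s^\dagger\sigma\hat d$. Up to corrections of order $\epsilon^2$ we have $e=e_1+ie_2$, where $e_1$, $e_2$ and $k=\hat s^\dagger\sigma\hat s$ are real and orthonormal. The same holds for $(c,u)$.

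Suppose that the flavons provide a vector $h=w^2n$, with $n=(x,y,z)$ a unit vector, that transforms like $J$. For $\bq$ we take $h=V^\dagger\sigma V$, so that $w=\epsilon$. For $\bu$ we take the traceless part of the doublet block of the adjugate of $Y_u^\dagger Y_u$. This exists for any set of flavons, and it has $w\simeq y_c$ and $n\simeq\pm k$. In a frame adapted to $\Gamma_f$, the following operators are invariant:
\begin{align}
\text{axial, with axis } a:\quad& (a\cdot J)^2, & C&=(a\cdot e)^2,\label{oax}\\
T:\quad& h_xJ_yJ_z+h_yJ_zJ_x+h_zJ_xJ_y, & C&=\tfrac12w^2\,e^TSe,\label{otet}\\
O:\quad& h_x^2J_x^2+h_y^2J_y^2+h_z^2J_z^2, & C&=w^4\,e^TS'e.\label{ooct}
\end{align}
Here
\begin{equation}
S=\begin{pmatrix}0&z&y\\ z&0&x\\ y&x&0\end{pmatrix},\qquad S'={\rm diag}(x^2,y^2,z^2).
\end{equation}
These operators are insensitive to the phases by which $G$ acts, so no additional Abelian factor can forbid them.\footnote{We consider unitary symmetries only. A generalized $CP$ transformation that inverts $h$ could forbid (\ref{otet}), though not (\ref{ooct}).}

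Statement 2 follows by choosing an orientation in each case.
\begin{itemize}
\item In the axial case, $k\perp a$ gives $|C|=1$.
\item In the tetrahedral case, $k=(0,0,1)$ gives $|C|=w^2|n\cdot k|$. This is $10^4|\xi|^2$ for $\bq$ and $80|\xi|^2$ for $\bu$.
\item In the octahedral case, take $k=(1,1,0)/\sqrt2$ and rotate about $k$ until $n$ lies in the $xy$ plane. Then $e^2_x=e^2_y=-e^2_z/2$ and $|e_z|=1$, so $|C|=w^4/2$. This is $13|\xi|^2$ for $\bq$.
\end{itemize}

These orientations are not exceptional. To average over all of them, we neglect the small angle between $n$ and $k$. For a real symmetric matrix $A$ and $P_\perp=1-nn^T$ one has
\begin{equation}
|e^TAe|^2=2\tr(P_\perp AP_\perp A)-(\tr P_\perp A)^2 .
\end{equation}
With $p_j=x^j+y^j+z^j$, this gives
\begin{align}
|C_T|^2&=w^4\left[1-4(x^2y^2+y^2z^2+z^2x^2)+9x^2y^2z^2\right], & \langle|C_T|^2\rangle&=\tfrac27\,w^4,\\
|C_O|^2&=w^8\left[4p_4-4p_6+p_4^2-1\right], & \langle|C_O|^2\rangle&=\tfrac8{105}\,w^8.
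\end{align}
We used $\langle x^{2j}\rangle=1/(2j+1)$, $\langle x^2y^2\rangle=1/15$ and $\langle x^2y^2z^2\rangle=\langle x^4y^4\rangle=1/105$. A rotation about $n$ changes only the phase of $C$, so the phase is uniformly distributed. Table~\ref{tab:typ} shows the resulting bounds.

\begin{table}[h]
\caption{Root mean square amplitudes of the operators (\ref{oax})--(\ref{ooct}), with the bound on $M$ in parentheses. The last column takes $w=y_s$, as in Sec.~\ref{sec:model}. The floor is $1.2\cdot10^{-7}$, or 5 TeV.}
\label{tab:typ}
\begin{ruledtabular}
\begin{tabular}{lccc}
$\Gamma_f$ & $\bq$ ($w=\epsilon$) & $\bu$ ($w=y_c$) & $\bd$ ($w=y_s$)\\ \hline
axial & $0.7$ ($10^4$ TeV) & $0.7$ ($5\cdot10^3$ TeV) & $0.7$ ($10^4$ TeV)\\
$T$ & $9\cdot10^{-4}$ (400 TeV) & $5\cdot10^{-6}$ (12 TeV) & $4\cdot10^{-8}$ (3 TeV)\\
$O$ & $9\cdot10^{-7}$ (12 TeV) & $3\cdot10^{-11}$ & $10^{-15}$
\end{tabular}
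\end{ruledtabular}
\end{table}

The two 12 TeV entries miss the floor by a modest factor, and they disappear if $n$ lies on a threefold axis. If assumption (iii) is dropped, the adjugate of $Y_uY_u^\dagger$ still provides a vector with $w\simeq y_c$ for $\bq$. A tetrahedral $\Gamma_q$ therefore misses the floor at a typical orientation for any set of flavons.

\subsection{Why Vacuum Alignment Cannot Rescue the Tetrahedral Group}

Finite groups often select special vacua, so we must ask whether some orientation does better. For $\bq$ the obstacle is that $K$ and $D$ mixing probe the same operator along two different axes $k_K$ and $k_D$ \cite{bd,bgnp}. These obey
\begin{equation}
c\equiv k_K\cdot k_D=\cos2\theta_C=0.8988 .
\end{equation}

In the axial case, $|C|$ is the squared sine of the angle between $a$ and $k$. One of the two angles is at least $\theta_C$, so $\max(|C_K|,|C_D|)\ge\sin^2\theta_C$. This is the bound of \cite{bd}, and it covers the dihedral groups as well (see also \cite{gps}).

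In the tetrahedral case we will show that, for every orientation,
\begin{equation}
\sqrt{|C_K|^2+|C_D|^2}\ \ge\ 0.019\,\epsilon^2+O(\epsilon^4)\simeq3\cdot10^{-5}.
\label{tbound}
\end{equation}
We work in the five-dimensional space of real traceless symmetric matrices, with scalar product $\tr AB$. The matrix $\hat S=S/\sqrt2$ has unit norm.

First we find the matrices that give no mixing. The real and imaginary parts of $e_Ke_K^T$ span a plane in this space. Let $\pi_K$ be the projector on it, and define $\pi_D$ in the same way. Then
\begin{equation}
|C_K|^2+|C_D|^2=\epsilon^4\tr\big[\hat S\,(\pi_K+\pi_D)\hat S\big].
\end{equation}
Choose the phases so that both $e_K$ and $e_D$ have the same imaginary part $e_2$, orthogonal to $k_K$ and $k_D$. Each plane then has the orthonormal basis
\begin{equation}
(e_1e_1^T-e_2e_2^T)/\sqrt2,\qquad (e_1e_2^T+e_2e_1^T)/\sqrt2 .
\end{equation}
The overlaps between the two bases form the matrix ${\rm diag}\big((1+c^2)/2,\ c\big)$. Thus $\pi_K+\pi_D$ has the eigenvalues $1\pm(1+c^2)/2$ and $1\pm c$, and one zero mode,
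\begin{equation}
S_0=k_Kk_D^T+k_Dk_K^T-\tfrac23c\,\mathbf 1 .
\end{equation}
If $\psi$ is the angle between $\hat S$ and the line through $S_0$, it follows that
\begin{equation}
|C_K|^2+|C_D|^2\ge\tfrac12\,\epsilon^4(1-c^2)\sin^2\psi .
\label{gap}
\end{equation}

Next we show that the tetrahedral structure keeps $\hat S$ away from this line. For a unit vector $m$, define the unit matrix $E(m)=\sqrt{3/2}\,(mm^T-\frac13\mathbf 1)$. For any unit matrix $A$, let $\gamma(A)$ be its angle to $E(n)$, and let $\beta(A)$ be its smallest angle to any $E(m)$. The largest eigenvalue of $A$ is $\sqrt{2/3}\cos\beta$, so its three eigenvalues are $\sqrt{2/3}\cos(\beta+2\pi j/3)$ with $0\le\beta\le\pi/3$. Therefore
\begin{equation}
\cos\gamma=\sqrt{3/2}\;n^TAn,\qquad \cos3\beta=\sqrt6\,\tr A^3 .
\end{equation}
Since $n^TSn=\tr S^3=6xyz$, both expressions equal $3\sqrt3\,xyz$ at $A=\hat S$. In other words,
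\begin{equation}
\gamma(\hat S)=3\beta(\hat S)\qquad\text{for every orientation.}
\end{equation}
Both $\gamma$ and $\beta$ are distances on the unit sphere, so $\gamma-3\beta$ changes by at most $4\psi$ along an arc of length $\psi$. Its modulus is the same at $A$ and $-A$. Hence
\begin{equation}
\psi\ge\tfrac14|\gamma_0-3\beta_0|,
\end{equation}
where $\gamma_0$ and $\beta_0$ refer to the normalized $S_0$.

Finally, these two angles are fixed by the CKM matrix. The eigenvalues of $S_0$ are $c/3\pm1$ and $-2c/3$, its norm is $1.5933$, and $3\beta_0=0.135$. By (iii),
\begin{equation}
n\cdot k_D=\frac{|V_{cb}|^2-|V_{ub}|^2}{|V_{cb}|^2+|V_{ub}|^2}=0.9846,\qquad
n\cdot k_K=\frac{|V_{ts}|^2-|V_{td}|^2}{|V_{ts}|^2+|V_{td}|^2}=0.9157 .
\end{equation}
This gives $n^TS_0n=1.204$ and $\gamma_0=0.388$. Thus $\psi\ge0.063$, and (\ref{gap}) yields (\ref{tbound}).

The amplitude (\ref{tbound}) is more than 250 times the floor. It requires $M\gtrsim25$ TeV unless the phases are tuned as well.

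\section{$L\times R$ Operators: Why Abelian Charges for $d_R$ and $s_R$ Do Not Suffice}

The right-handed quarks have no analogue of the Cabibbo angle. One may therefore hope to give them Abelian charges and align their mass eigenstates with the charge eigenstates, as in \cite{gps}. We now show that the top Yukawa coupling limits this alignment.

If $\bd$ is reducible, there is a $G$-invariant projector $P$ on one of its components. The operator
\begin{equation}
\Pi_{ij}P_{kl}\,(\bar Q_{Li}D_{Rl})(\bar D_{Rk}Q_{Lj})
\end{equation}
is then allowed, and it gives $C_{LR}=\xi P_{sd}$, with $P_{sd}=s_R^\dagger Pd_R$. We need only consider $|P_{sd}|\ll1$, and we may choose the component for which $P_{ss}-P_{dd}\simeq1$. Define $r$ by
\begin{equation}
P_{sd}=r\,\frac{y_d}{y_s}\,\xi,\qquad\text{so that}\qquad C_{LR}=r\,\frac{y_d}{y_s}\,\xi^2 .
\label{clr}
\end{equation}
Reaching the floor requires $|r|\lesssim1/20$.

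Whenever a Yukawa matrix $Y_d$ is allowed, so is $Y_d'=(1+\kappa\Pi)Y_d$, with $\kappa$ real and of order one. Put $\rho=1-(1+\kappa)^{-2}$. In the mass basis of $Y_d$,
\begin{equation}
\big(Y_d'^\dagger Y_d'\big)^{-1}_{ij}=\frac{\delta_{ij}-\rho\,\Pi_{ij}}{y_iy_j},\qquad \Pi_{sd}=\xi .
\end{equation}
The light eigenvectors of this hierarchical matrix are
\begin{equation}
d_R'=d_R-\rho\,\frac{y_d}{y_s}\,\xi\,s_R,\qquad
s_R'=s_R+\rho\,\frac{y_d}{y_s}\,\xi^*d_R ,
\end{equation}
apart from admixtures of $b_R$ of order $\epsilon y_{d,s}/y_b$. By (ii), these admixtures contribute to $P_{sd}'$ at most a few percent of $|\xi|y_d/y_s$. We obtain
\begin{equation}
P'_{sd}=P_{sd}-\rho\,\frac{y_d}{y_s}\,\xi .
\end{equation}

The new left-handed eigenvectors are proportional to $(1+\kappa\Pi)^{-1}(Y_d^\dagger)^{-1}$ acting on $d_R'$ and $s_R'$. The overlap of each with $t_L$ is therefore divided by $1+\kappa$, so that $\xi'=(1-\rho)\xi$. The light masses change only at relative order $\epsilon^2$. Combining these relations,
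\begin{equation}
r'-1=(1+\kappa)^2\,(r-1).
\label{flow}
\end{equation}

A selection rule must hold for all values of $\kappa$, so no selection rule can make $r$ small. For example, $(1+\kappa)^2=2$ gives $r'=2r-1$, and then $\max(|r|,|r'|)\ge1/3$. For $|r|\simeq1$, Eqs.~(\ref{scales}) and (\ref{clr}) give
\begin{equation}
M\gtrsim20\ {\rm TeV}.
\end{equation}
This completes Statement 3.

The down-quark texture of \cite{gps} sits at the fixed point of (\ref{flow}). Its two light columns are orthogonal and have no $t_L$ component. Eliminating the third column from $Y_d^\dagger Y_d$ produces the off-diagonal entry $-y_dy_s\xi$, which gives $r=1$. With the inputs (\ref{scales}), the resulting bound is about twice the scale aimed at there.

\section{The Icosahedral--Octahedral--Tetrahedral Symmetry}
\label{sec:model}

The group (\ref{gstar}) acts by
\begin{equation}
\bq\to\omega_qg_q\bq,\qquad \bu\to\omega_ug_u\bu,\qquad \bd\to\omega_dg_d\bd,\qquad
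d_3\to\omega_q\omega_u\omega_d\,d_3 .
\end{equation}
Here $g_q\in2I$, $g_u\in2O$ and $g_d\in2T$ are $SU(2)$ matrices, and $\omega_f^3=1$. The fields $q_3$, $u_3$, the Higgs and the leptons are neutral. The flavons are those of minimal $U(2)^3$ \cite{u2}, namely a doublet $V$ and two $2\times2$ matrices $\Delta_{u,d}$, together with a singlet $\zeta$. They transform so that the leading Yukawa matrices are
\begin{equation}
Y_u=\begin{pmatrix}\Delta_u&x_tV\\0&1\end{pmatrix},\qquad
Y_d=\begin{pmatrix}\Delta_d&x_b\,\zeta V\\0&\zeta\end{pmatrix},
\end{equation}
with $x_t$ and $x_b$ of order one. Thus $|\zeta|\simeq y_b$, and the singular values of $\Delta_u$ and $\Delta_d$ are approximately $(y_u,y_c)$ and $(y_d,y_s)$. Nothing is assumed about their orientation.

A discrete symmetry is free of mixed anomalies when the corresponding products of determinants equal one \cite{anom}. For color and weak isospin these products are
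\begin{equation}
\frac{(\det_Q)^2}{\det_U\det_D}=\frac{\omega_q^4}{\omega_u^2\,\omega_d^2\,(\omega_q\omega_u\omega_d)}=1,
\qquad ({\det}_Q)^3=\omega_q^6=1 .
\end{equation}
In the gravitational and hypercharge-squared conditions every determinant is cubed, because of color, so these hold too.\footnote{These are the conditions linear in the family charges. We do not address the nonlinear ones, which can involve the massive spectrum.}

\subsection{The Operators That Distinguish $G_*$ from $U(2)^3$}

We need one classical fact \cite{klein}. The number of invariants of $T$, $O$ and $I$ in the representation of integer spin $j$ is the coefficient of $t^j$ in
\begin{equation}
\frac{1+t^6}{(1-t^3)(1-t^4)},\qquad \frac{1+t^9}{(1-t^4)(1-t^6)},\qquad
\frac{1+t^{15}}{(1-t^6)(1-t^{10})},
\end{equation}
respectively. Half-integer spins have no invariants, since each binary group contains $-1$. The lowest nonzero spins with an invariant are therefore 3, 4 and 6. It follows that an invariant of $2T$, $2O$ or $2I$ that is not an $SU(2)$ invariant has at least 6, 8 or 12 doublet indices.

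Write the Lagrangian as ${\cal L}_0+\delta{\cal L}$, where ${\cal L}_0$ is its average over $U(2)^3$. Decompose $\delta{\cal L}$ according to the $SU(2)^3$ spins and the charges $(n_q,n_u,n_d)$ under the three overall phases. Each component is separately $G_*$-invariant. The charges are
\begin{equation}
\bq,V:\ (1,0,0),\quad \bu:\ (0,1,0),\quad \bd:\ (0,0,1),\quad
\Delta_u:\ (1,-1,0),\quad \Delta_d:\ (1,0,-1).
\end{equation}
Let $n_b$ be the net number of $d_3$ fields minus the net number of $\zeta$'s. Invariance under $g_f=-1$ makes each $n_f$ even. Invariance under $Z_3^3$ gives $n_f\equiv-n_b$ modulo 3. Hence
\begin{equation}
n_q\equiv n_u\equiv n_d\pmod 6 .
\label{cong}
\end{equation}

The four-quark operators that mix mesons have the form $(\bar XX)(\bar X'X')$. We label them $QQ$, $QD$, $QU$, $DD$ and $UU$, and we allow any of the four fields to belong to the third family. Each term of $\delta{\cal L}$ falls into one of the four cases below. In the counting, $\Delta$ stands for a flavon or its conjugate.

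{\bf (a) Nonzero spin.} The term has at least 12 indices of type $q$, or 8 of type $u$, or 6 of type $d$. Suppose it contains $l_q,l_u,l_d$ doublet quark fields of the three types. Every flavon other than $\zeta$ carries one $q$ index and is at most of order $\epsilon$. Only $\Delta_u$ carries a $u$ index, and only $\Delta_d$ a $d$ index. The term is therefore of order
\begin{equation}
\epsilon^{12-l_q},\qquad y_c^{8-l_u},\qquad\text{or}\qquad y_s^{6-l_d}.
\end{equation}

In the remaining cases the term is $SU(2)^3$-invariant but has a nonzero charge.

{\bf (b) Charges congruent to $\pm2$ modulo 6.} Both $n_u$ and $n_d$ are nonzero. If there is no $\bu$ field, two $\Delta_u$'s must be contracted antisymmetrically in their $u$ indices. This gives a factor $|\det\Delta_u|\simeq y_uy_c$. If the $\bu$ fields have net number at most one in modulus, as in $QU$, at least one $\Delta_u$ is needed. The same two rules hold for $\bd$.

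{\bf (c) Charges divisible by 6, with $n_u$ or $n_d$ nonzero.} If $|n_u|\ge6$, there are at least four $\Delta_u$'s in $UU$, five in $QU$ and six otherwise. The same holds for $\Delta_d$.

{\bf (d) $n_u=n_d=0$ and $|n_q|\ge6$.} The sum $n_q+n_u+n_d$ is the net number of doublet quark fields plus the net number $v$ of $V$'s. By baryon number conservation, the first of these is minus the net number of third-family fields. Call its modulus $\nu\le2$. Then $|v|\ge6-\nu$.

A polynomial in $V$ and $V^*$ with net number $v$ contains only spins of at least $|v|/2$. So at least $6-\nu$ further $q$ indices are needed. In $QQ$ the quarks supply at most $4-\nu$ of them, and at least two $\Delta$'s must appear. In $QD$ and $QU$ the quarks supply at most two, and at most one if $\nu=2$, so at least three $\Delta$'s must appear. In $DD$ and $UU$ at least four must appear.

Table~\ref{tab:count} collects the largest term allowed in each case. Additional flavons only make a term smaller, so the entries hold to all orders.

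\begin{table}[h]
\caption{Upper bounds, in the sense of (i), on the four-quark coefficients in $\delta{\cal L}$.}
\label{tab:count}
\begin{ruledtabular}
\begin{tabular}{lccccc}
 & $QQ$ & $QD$ & $QU$ & $DD$ & $UU$\\ \hline
(a) & $\epsilon^8$ & $\epsilon^{10}$ & $\epsilon^{10}$ & $y_s^2$ & $y_c^4$\\
(b) & $y_uy_cy_dy_s$ & $y_uy_cy_s$ & $y_dy_sy_c$ & $y_uy_c$ & $y_dy_s$\\
(c) & $y_c^6$ & $y_c^6$ & $y_c^5$ & $y_s^4$ & $y_c^4$\\
(d) & $\epsilon^4y_c^2$ & $\epsilon^4y_c^3$ & $\epsilon^4y_c^3$ & $\epsilon^4y_c^4$ & $\epsilon^4y_c^4$\\ \hline
largest & $3\cdot10^{-11}$ & $5\cdot10^{-12}$ & $10^{-11}$ & $7\cdot10^{-8}$ & $4\cdot10^{-9}$
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{The Physical Basis}

The Yukawa matrices also receive corrections from $\delta{\cal L}$, and the same four cases apply. A Yukawa term with a $\bd$ field contains at least one $\Delta_d$, because $n_d$ is even. In units of $y_s$, the four cases give
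\begin{equation}
\epsilon^{10},\qquad y_uy_cy_b,\qquad y_s^4,\qquad \epsilon^5y_c^3 .
\end{equation}
The factor $y_b$ in case (b) arises because $n_b\ne0$ while no $d_3$ is present. For a term with a $\bu$ field, in units of $y_c$, the four cases give $\epsilon^{10}$, $y_dy_sy_b$, $y_c^4$ and $\epsilon^5y_c^3$. Terms with $u_3$ or $d_3$ are at most of order $10^{-15}$. Altogether,
\begin{equation}
\delta Y_d=O(\eta)\,{\rm diag}(y_s,y_s,y_b),\qquad
\delta Y_u=O(\eta)\,{\rm diag}(y_c,y_c,1),\qquad
\eta=y_uy_cy_b=3\cdot10^{-10}.
\label{dy}
\end{equation}

In the mass basis of ${\cal L}_0$, the left-handed eigenvectors turn by the angles
\begin{equation}
\frac{y_j\,\delta Y_{ij}+y_i\,\delta Y_{ji}^*}{y_j^2-y_i^2}=O(\eta),
\end{equation}
and similarly for the right-handed ones. At first order, such a rotation replaces one leg of a $\Delta F=2$ amplitude by another flavor, and the result is still a flavor-changing amplitude of ${\cal L}_0$. Now ${\cal L}_0$ conserves each down-type flavor when $V=\Delta_u=0$, and each up-type flavor when $V=\Delta_d=0$. Its flavor-changing amplitudes are therefore $O(\epsilon)$. The rotation shifts any $C$ by at most $O(\eta\epsilon)\simeq10^{-11}$.

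It remains to recall the amplitudes of ${\cal L}_0$, which is the minimal $U(2)^3$ theory \cite{u2}. Diagonalize $\Delta_d$. The only carriers of left-handed $\bar sd$ charge are then $V_sV_d^*=O(\xi)$ and the much smaller $(\Delta_u\Delta_u^\dagger)_{sd}$. Hence $C^K_{LL}=O(\xi^2)$. In the same way $C^D_{LL}=O(|V_{ub}V_{cb}|^2)$, and the $B_{d,s}$ amplitudes are of order $|V_{td}|^2$ and $|V_{ts}|^2$.

In ${\cal L}_0$ each $\bd$ is contracted either with $\Delta_d$ or with $\bar\bd$, and $\bar\bd\bd$ differs from $-\bar d_3d_3$ by a flavor-diagonal current. Moreover $Y_d={\cal M}\,{\rm diag}(\Delta_d,\zeta)$, with ${\cal M}$ of order one and invertible. It follows that a right-handed leg of flavor $i$ can be traded for a left-handed leg at the cost of a factor $y_i/y_b$ at most. Thus
\begin{equation}
C^K_{LR}=O(\xi^2y_dy_s/y_b^2)\simeq2\cdot10^{-12}
\end{equation}
in ${\cal L}_0$, and the other right-handed $K$ and $D$ amplitudes are smaller still.

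Adding the three contributions, we find for every orientation
\begin{equation}
|C_{LL}|\lesssim|\xi|^2,\qquad |C_{RR}|\lesssim y_s^2=7\cdot10^{-8},\qquad |C_{LR}|\lesssim10^{-11}
\end{equation}
in the $K$ and $D$ systems. These satisfy (\ref{floor}). In the $B$ systems the same corrections are negligible next to $|V_{td}|^2=7\cdot10^{-5}$. This proves Statement 1.

\section{Higgs-Mediated Flavor Violation and Dipole Operators}

The operators $(H^\dagger H)\,\bar Q_LHD_R$ and $\bar Q_L\sigma^{\mu\nu}D_RHF_{\mu\nu}$, and their up-type partners, have the family structure of a Yukawa coupling. Their departure from the $U(2)^3$ form is therefore bounded by (\ref{dy}).

The currents $\bar Q_L\gamma^\mu Q_L$, $\bar U_R\gamma^\mu U_R$ and $\bar D_R\gamma^\mu D_R$ couple to the $Z$ boson and to leptons. Multiplied by a family-singlet current, each becomes a $QD$ or $QU$ operator. By Table~\ref{tab:count}, their coefficients in $\delta{\cal L}$ are at most of order $10^{-11}$. Higgs exchange and the radiative and semileptonic quark decays thus follow the $U(2)^3$ pattern. Radiative corrections above the weak scale generate only $G_*$-invariant operators, which we have already counted.

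The phases of the flavor-diagonal dipoles are not restricted by $G_*$. As in \cite{ahsw,gps}, the electric dipole moments call for a separate assumption about $CP$.

\section{Breaking the Symmetry in the Bulk}

Since $G_*$ is finite, the Kaluza--Klein tower of horizontal gauge bosons considered in \cite{bd} is absent, and so are the familons. Flavon exchange remains. It can be controlled by the distant breaking of \cite{ad,ahsw}, which we recall in the form that our counting needs.

Let each flavon $\chi$ be a free bulk field with a mass $m\lesssim M$ in the TeV range. Let it couple linearly to a fixed source ${\cal J}$ on one distant brane. At distance $L$ from the source,
\begin{equation}
\chi_{\rm cl}=\frac{{\cal J}}{(2\pi)^{N/2}}\left(\frac mL\right)^{N/2-1}K_{N/2-1}(mL),
\end{equation}
which is small for $mL\gg1$. All its transverse derivatives are proportional to the same family tensor ${\cal J}$, so they introduce no new flavon structures on our brane.

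The propagator of $\chi-\chi_{\rm cl}$ does not depend on ${\cal J}$, and it is proportional to the identity in family space. At meson momenta, its exchange multiplies two brane vertices by the local factor
\begin{equation}
\frac1{M^{N+2}}\int^{M}\!\frac{d^Np}{(2\pi)^N}\,\frac1{p^2+m^2}=\frac{c_N}{M^4},
\end{equation}
where $c_2=\ln(1+M^2/m^2)/4\pi$ and $c_N\lesssim1$ for $N>2$. The result is a $G_*$-invariant local operator, of the kind already included in (i). Statement 1 therefore holds in this setting for every $N\ge2$.

Bulk self-interactions, or further light bulk fields with family charges, could transmit additional flavons to our brane \cite{ahsw}. Such effects depend on the model and are not covered by Statement 1.

\section{Conclusions}

We have determined how much family symmetry the quark sector of TeV scale gravity needs, when the families form doublets and singlets and a doublet flavon carries $V_{cb}$. Protection at the MFV level for an arbitrary vacuum requires at least icosahedral symmetry for the left-handed quarks, octahedral symmetry for the right-handed up quarks and tetrahedral symmetry for the right-handed down quarks. The finite group $G_*$ attains this level to all orders in the flavons. The meson mixing bound becomes $M\gtrsim5$ TeV, which no family symmetry can improve. It holds without horizontal gauge bosons and without the restriction on $N$ that their exchange imposes.

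Two smaller candidates fall short in every vacuum. A tetrahedral symmetry of the left-handed quarks leaves the amplitude (\ref{tbound}), and it typically requires $M\gtrsim400$ TeV. Abelian charges for $d_R$ and $s_R$ require $M\gtrsim20$ TeV, barring a tuning.

The bounds on $M$ assume coefficients of order one. Each of the three polyhedra is minimal, but we do not claim that the total order of $G_*$ is. We have not derived the flavon values from a potential. Lepton flavor, baryon number and the flavor-blind limits on $M$, including the strong astrophysical ones at $N=2$, are separate questions.

\end{document}
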